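\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Diagonal universality and finite differences\\ of support functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  An origin symmetric convex body is called D-universal if the support
  functions of its images under diagonal matrices span a dense
  subspace of the even continuous functions on the sphere. Molchanov
  and Nagel showed that a generalised zonoid with one-point support
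  sets in the coordinate directions is D-universal exactly when its
  even-dimensional coordinate projections satisfy an asymmetry
  condition. We give a short proof of their theorem, which does not
  need the body to be a generalised zonoid.

  The proof rests on the observation that mixed finite differences of
  a support function decay exponentially in logarithmic coordinates,
  and so have analytic Fourier transforms. It also yields a criterion
  for the D-universality of an arbitrary symmetric convex body.
\end{abstract}

\section{Introduction}

\subsection{Geometric background}

Throughout, $K\neq\{0\}$ is a compact convex subset of $\R^n$ with
$K=-K$, called a symmetric convex body; it may have empty interior. Its
support function is $h(x)=h(K,x)=\max_{y\in K}\langle x,y\rangle$, and
its \emph{support set} $F(K,x)$ consists of the points where this
maximum is attained. Vectors are multiplied coordinatewise. Thus
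$uK=\{uy:\;y\in K\}$ is the image of $K$ under a diagonal matrix, and
$h(uK,v)=h(uv)$.

Molchanov and Nagel \cite{MN} introduced the \emph{$K$-transform}
\begin{displaymath}
  (T_K\mu)(u)=\int_{\Sphere} h(uv)\,\mu(dv),\quad u\in\R^n,
\end{displaymath}
of a finite signed measure $\mu$, and called $K$ \emph{D-universal} if
$T_K$ is injective on even measures. By the Hahn--Banach and Riesz
theorems, this says that the functions $h(uK,\cdot)$, $u\in\R^n$, span
a dense subspace of the even continuous functions on $\Sphere$. The
analogous property for rotations is treated in \cite{SS}. For the
segment $I$ joining $\pm(1,\dots,1)$, the map $T_I$ is the cosine
transform, and a body whose support function lies in its range is a
\emph{generalised zonoid}.

Let $e_1,\dots,e_n$ be the standard basis. For
$J\subseteq\{1,\dots,n\}$, we regard $\R^J$ as a coordinate subspace of
$\R^n$, write $K_J$ for the orthogonal projection of $K$ onto it, and
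put $\sigma_J(s)=\prod_{i\in J}s_i$. The set $J$ is called \emph{even}
if its cardinality $|J|$ is. The \emph{asymmetry condition} for $K_J$
is the following relation between Minkowski sums:
\begin{equation}
  \label{eq:AS}
  \sum_{s\in\{-1,1\}^J,\ \sigma_J(s)=1} sK_J\;\neq
  \sum_{s\in\{-1,1\}^J,\ \sigma_J(s)=-1} sK_J. \tag{AS}
\end{equation}
The main result of \cite{MN} reads as follows.

\begin{theorem}[see {\cite[Th.~3.6]{MN}}]
  \label{thr:MN}
  A generalised zonoid $K$ for which $F(K,e_1),\dots,F(K,e_n)$ are
  singletons is D-universal if and only if \eqref{eq:AS} holds for all
  non-empty even $J$.
\end{theorem}

Nothing is lost by our exclusion of $K=\{0\}$. This body has neither
property if $n\geq2$, and it is a trivial exception to the statement if
$n=1$.

\subsection{Probabilistic background}

Integrable random vectors $\xi$ and $\eta$ in $\R^n$ are \emph{zonoid
  equivalent} if $\E|\langle u,\xi\rangle|=\E|\langle u,\eta\rangle|$
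for every $u$, see \cite{MSS}. One may ask whether this follows from
\begin{equation}
  \label{eq:moments}
  \E h(uK,\xi)=\E h(uK,\eta),\quad u\in\R^n.
\end{equation}
Let $\mu_\xi$ be the even part of the measure
$A\mapsto\E(\|\xi\|;\,\xi\neq0,\ \xi/\|\xi\|\in A)$ on $\Sphere$. Every
finite non-negative even measure arises in this way from a symmetric
$\xi$. Equation \eqref{eq:moments} means that $T_K\mu_\xi=T_K\mu_\eta$,
while zonoid equivalence means that $\mu_\xi=\mu_\eta$, since $T_I$ is
injective on even measures (Example~\ref{ex:segment} reproves this
classical fact). By the Jordan decomposition, the answer is therefore
positive for all pairs $\xi,\eta$ precisely when $K$ is D-universal, as
noted in \cite[Prop.~2.2]{MN}.

\subsection{Structure of the paper}

The argument in \cite{MN}, which is the only earlier proof of
Theorem~\ref{thr:MN} known to us, works with a measure $\nu$ such that
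$h=T_I\nu$. It inverts the cosine transform, characterises zonoid
equivalence by mixed power moments, first without and then with signs,
and finally translates \eqref{eq:AS} into a statement on the moments of
$\nu$. We work with $h$ itself, and none of these steps is needed.

Section~\ref{sec:injectivity} shows that $T_K$ is injective unless one
of finitely many mixed differences of $h$ vanishes identically.
Condition \eqref{eq:AS} concerns some of these differences. In
Section~\ref{sec:universality} a limit along a coordinate axis takes
care of the others, which proves Theorem~\ref{thr:MN} for all symmetric
convex bodies with one-point support sets in the coordinate
directions. Apart from basic Fourier analysis, the proof uses only the
standard formula for the gradient of a support function.

Several ingredients have appeared before. The partition of the sphere
according to vanishing coordinates and the use of the characters
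$\sigma_J$ are taken from \cite{MN}. These characters are also combined
with Fourier transforms in \cite[Sec.~2]{DMRS} in order to cancel
multiplicative convolutions. Logarithmic coordinates on the hyperplane
$\sum t_i=0$ occur in \cite[Th.~3.5]{MS}. Our differences are, up to
constants, the terms of the anchored decomposition of $h$, see
\cite{KSWW}, split by parity. Recovering a measure from a convolution
by looking at the zeros of a Fourier transform is a classical device
going back to Wiener, see, e.g., \cite{Mat}. What is added here is the
use of the differences to turn $h$ into an exponentially decaying
kernel, together with Lemma~\ref{lemma:limit}.

\section{Injectivity of the $K$-transform}
\label{sec:injectivity}

Let $J\subseteq E\subseteq\{1,\dots,n\}$ with $E\neq\emptyset$. Define
$h_{E,J}$ by applying to $h$, in each variable $x_i$, the operation
\begin{displaymath}
  f(x_i)\mapsto
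  \begin{cases}
    f(x_i)-f(-x_i), & i\in J,\\
    f(x_i)+f(-x_i)-2f(0), & i\in E\setminus J,\\
    f(0), & i\notin E.
  \end{cases}
\end{displaymath}
Written out, this is
\begin{equation}
  \label{eq:diff}
  h_{E,J}(x)=\sum_{a\in\{-1,0,1\}^E}c_a\,h(ax),\qquad
  c_a=\prod_{i\in J}a_i\prod_{i\in E\setminus J}(3a_i^2-2).
\end{equation}
The function $h_{E,J}$ depends only on the variables $x_i$, $i\in E$.
It is odd in those with $i\in J$, even in the others, and vanishes
whenever $x_i=0$ for some $i\in E$. Like $h$, it is positively
homogeneous of degree one and Lipschitz. If $C$ is its Lipschitz
constant, then replacing one coordinate by zero gives
\begin{equation}
  \label{eq:min}
  |h_{E,J}(x)|\leq C\min_{i\in E}|x_i|.
\end{equation}

\begin{theorem}
  \label{thr:criterion}
  A symmetric convex body $K$ is D-universal if and only if
  $h_{E,J}\not\equiv0$ for all non-empty $E\subseteq\{1,\dots,n\}$ and
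  all even $J\subseteq E$.
\end{theorem}
\begin{proof}
  \textsl{Necessity.} By \eqref{eq:diff}, $h_{E,J}$ is the
  $K$-transform of $\sum_{a\neq0}c_a\|a\|\,\delta_{a/\|a\|}$. This
  measure is non-zero, since the points $a/\|a\|$ are distinct and
  $c_{(1,\dots,1)}=1$. If $J$ is even, then $c_{-a}=c_a$, so the measure
  is even and its transform cannot vanish.

  \textsl{Sufficiency.} Suppose that $T_K\mu=0$ for an even measure
  $\mu\neq0$. We find $E$ and an even $J\subseteq E$ with
  $h_{E,J}\equiv0$. The sphere is partitioned into the sets
  \begin{displaymath}
    A_E=\{v\in\Sphere:\; v_i\neq0\text{ exactly for }i\in E\},
    \quad E\neq\emptyset.
  \end{displaymath}
  Choose $E$ maximal under inclusion such that the restriction of $\mu$
  to $A_E$ is non-zero. The function $v\mapsto h_{E,J}(uv)$ vanishes on
  $A_{E'}$ unless $E'\supseteq E$. Hence, by maximality and
  \eqref{eq:diff}, for all $J\subseteq E$ and $u\in\R^n$,
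  \begin{equation}
    \label{eq:stratum}
    \int_{A_E}h_{E,J}(uv)\,\mu(dv)=\int_{\Sphere}h_{E,J}(uv)\,\mu(dv)
    =\sum_a c_a(T_K\mu)(au)=0.
  \end{equation}

  Let $H=\{t\in\R^E:\;\sum t_i=0\}$, and write
  $\e^t=(\e^{t_i})_{i\in E}\in\R^E$. Each $v\in A_E$ has a unique
  representation
  \begin{displaymath}
    v=rs\e^t,\qquad r\in(0,1],\quad s\in\{-1,1\}^E,\quad t\in H,
  \end{displaymath}
  where $r=r(v)$ is the geometric mean of $|v_i|$, $i\in E$. The map
  $v\mapsto(s,t)$ is a homeomorphism of $A_E$ onto
  $\{-1,1\}^E\times H$. It carries $r(v)\mu(dv)$ to a family of finite
  signed measures $\lambda_s$ on $H$, which are not all zero and
  satisfy $\lambda_{-s}=\lambda_s$. The characters $\sigma_J$,
  $J\subseteq E$, form a basis of the functions on $\{-1,1\}^E$, so we
  can fix $J$ with
  \begin{displaymath}
    \lambda=\sum_s\sigma_J(s)\lambda_s\neq0.
  \end{displaymath}
  This $J$ is even, for otherwise the terms with $s$ and $-s$ cancel.

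  Put $\varphi(t)=h_{E,J}(\e^t)$ for $t\in H$. Then
  $h_{E,J}(rs\e^t)=r\sigma_J(s)\varphi(t)$ for all $r>0$. Thus it is
  enough to show that $\varphi\equiv0$, and \eqref{eq:stratum} with
  $u=\e^y$ becomes
  \begin{equation}
    \label{eq:conv}
    \int_H\varphi(y+t)\,\lambda(dt)=0,\quad y\in H.
  \end{equation}
  If $|E|=1$, then $H=\{0\}$ and we are done. Otherwise, note that
  $\min_{i\in E}t_i\leq-\|t\|_\infty/n$ on $H$, so that \eqref{eq:min}
  yields
  \begin{displaymath}
    |\varphi(t)|\leq C\e^{-\|t\|_\infty/n},\quad t\in H.
  \end{displaymath}
  Consequently, $\varphi$ is integrable and its Fourier transform
  $\hat\varphi$ is real analytic on $H$. By \eqref{eq:conv} and
  Fubini's theorem, $\hat\varphi(\theta)\hat\lambda(-\theta)=0$ for all
  $\theta\in H$. As $\hat\lambda$ is continuous and not identically
  zero, $\hat\varphi$ vanishes on a non-empty open set, hence
  everywhere. Since $\varphi$ is continuous, $\varphi\equiv0$.
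\end{proof}

\section{Bodies with one-point support sets}
\label{sec:universality}

\subsection{Diagonal universality}

The next result contains Theorem~\ref{thr:MN}.

\begin{theorem}
  \label{thr:main}
  A symmetric convex body $K$ for which $F(K,e_1),\dots,F(K,e_n)$ are
  singletons is D-universal if and only if \eqref{eq:AS} holds for all
  non-empty even $J$.
\end{theorem}

The assumption on the support sets enters through the following lemma.

\begin{lemma}
  \label{lemma:limit}
  Let $J\subseteq E$, $E\neq\emptyset$ and $k\notin E$. If $F(K,e_k)$
  is a singleton and $h_{E,J}\not\equiv0$, then
  $h_{E\cup\{k\},J}\not\equiv0$.
\end{lemma}
\begin{proof}
  If $F(K,e_k)=\{z\}$, then $h$ is differentiable at $e_k$ with
  gradient $z$, see \cite[Cor.~1.7.3]{Sch}. By homogeneity,
  $h(\tau e_k\pm y)=\tau h(e_k)\pm\langle z,y\rangle+o(1)$ as
  $\tau\to\infty$ for each fixed $y$. Since $h$ is even,
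  \begin{displaymath}
    h(y+\tau e_k)+h(y-\tau e_k)=2\tau h(e_k)+o(1).
  \end{displaymath}
  The coefficients $c_a$ of $h_{E,J}$ in \eqref{eq:diff} sum to zero,
  because differences annihilate constants. So, for $x\in\R^E$ and
  $\tau\to\infty$,
  \begin{align*}
    h_{E\cup\{k\},J}(x+\tau e_k)
    &=\sum_a c_a\big(h(ax+\tau e_k)+h(ax-\tau e_k)-2h(ax)\big)\\
    &=-2h_{E,J}(x)+o(1).\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
  For non-empty $J$, the function
  $h_{J,J}(x)=\sum_{s\in\{-1,1\}^J}\sigma_J(s)h(sx)$ is the difference
  of the support functions of the two sides of \eqref{eq:AS}. Thus
  \eqref{eq:AS} says that $h_{J,J}\not\equiv0$.

  \textsl{Necessity} is the case $E=J$ of Theorem~\ref{thr:criterion}.

  \textsl{Sufficiency.} Let $E\neq\emptyset$ and let $J\subseteq E$ be
  even. If $J\neq\emptyset$, start from $h_{J,J}\not\equiv0$. If
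  $J=\emptyset$, take $i\in E$ and start from
  $h_{\{i\},\emptyset}(x)=2h(e_i)|x_i|$. Here $h(e_i)>0$, since
  otherwise $K=F(K,e_i)$ would be a single point. In both cases, adding
  the remaining elements of $E$ one at a time by
  Lemma~\ref{lemma:limit} gives $h_{E,J}\not\equiv0$, and
  Theorem~\ref{thr:criterion} applies.
\end{proof}

\begin{example}
  \label{ex:segment}
  For $K=I$, the support sets in the coordinate directions are
  singletons, and
  $h_{J,J}(x)=\sum_s\sigma_J(s)|\langle s,x\rangle|$. Let $J$ be
  non-empty and even, so that $s$ and $-s$ contribute equal terms. Then
  $h_{J,J}$ is not differentiable at a point lying on exactly one of
  the hyperplanes $s^\perp$, whence $h_{J,J}\not\equiv0$. This recovers
  the injectivity of the cosine transform on even measures.
\end{example}

\begin{example}
  Let $B_q$ be the unit ball of the $\ell_q$-norm. The support function
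  of $B_1$ is even in each variable, so $I+B_1$ has the same functions
  $h_{J,J}$ as $I$, and it is D-universal by Theorem~\ref{thr:main}.
  For $n\geq3$ this body has a triangular support set in direction
  $e_1+e_2+e_3$. It is therefore not covered by Theorem~\ref{thr:MN},
  as support sets of generalised zonoids are centrally symmetric, see
  \cite[Sec.~3.5]{Sch}.

  The cube $B_\infty$ contributes nothing to $h_{E,J}$ if $|E|\geq2$.
  Hence $I+B_\infty$ is D-universal by Theorem~\ref{thr:criterion}, in
  agreement with \cite[Prop.~2.5]{MN}. So, for $n\geq2$, one-point
  support sets are not necessary for D-universality.
\end{example}

\subsection{Unconditional universality}

Without \eqref{eq:AS}, the same proof still gives information on the
vector $|\xi|=(|\xi_1|,\dots,|\xi_n|)$.

\begin{corollary}
  Let $K$ be a symmetric convex body for which
  $F(K,e_1),\dots,F(K,e_n)$ are singletons. If integrable random
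  vectors $\xi$ and $\eta$ satisfy \eqref{eq:moments}, then $|\xi|$ and
  $|\eta|$ are zonoid equivalent.
\end{corollary}
\begin{proof}
  Let $\mu$ be the average of the images of $\mu_\xi-\mu_\eta$ under
  the maps $v\mapsto sv$, $s\in\{-1,1\}^n$. Then $T_K\mu=0$. If
  $\mu\neq0$, the measures $\lambda_s$ in the proof of
  Theorem~\ref{thr:criterion} all coincide, so that proof gives
  $h_{E,\emptyset}\equiv0$ for some $E$. This was ruled out, without
  using \eqref{eq:AS}, in the proof of Theorem~\ref{thr:main}. Hence
  $\mu=0$, and integrating $v\mapsto|\langle u,|v|\rangle|$ with
  respect to $\mu$ yields the claim.
\end{proof}

This covers both the generalised zonoids of \cite[Th.~3.2]{MN} and the
balls $B_q$, $1\leq q<\infty$, which are treated in
\cite[Sec.~4]{MN} with the help of stable laws.

\end{document}
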